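\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ini}{in}
\newcommand{\m}{\mathfrak m}
\newcommand{\N}{\mathcal N}

\begin{document}

\title[Perfect Matchings and Gorenstein Toric Ideals]
{Perfect Matchings and Codimension $3$ Gorenstein Toric Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a positively graded Gorenstein toric ideal of codimension
$3$, in any number of variables and over any field, has at most five
minimal generators. If it is not a complete intersection, it is
generated by the Pfaffians of a $5\times5$ alternating matrix of
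monomials of one fixed shape. The same holds for lattice ideals. The
bound was known for monomial curves (Bresinsky) and for simplicial
semigroups (Kamoi). The proof reads the Buchsbaum--Eisenbud Pfaffians
as sums over perfect matchings and reduces to a theorem about graphs.

We also find all the Betti tables of arithmetically Gorenstein
projective toric varieties of codimension $3$, and we obtain an
obstruction to toric degenerations of Pfaffian varieties.
\end{abstract}

\maketitle

The ideal of an affine toric variety, normal or not, is generated by
binomials, and it is an old problem to decide when the codimension
controls how many are needed. The Cohen--Macaulay property is not
enough: Bresinsky \cite{BrPrime} found monomial curves in $\mathbb A^4$
whose ideals need arbitrarily many generators. Whether the Gorenstein
property is enough is known, in the case of curves, as Bresinsky's
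problem. See Moscariello--Sammartano \cite{MoS} for its history, and
the references in Chomicz \cite{Ch} for a recently announced negative
answer when the codimension is unrestricted. The question makes sense
in every dimension, and here we answer it in every dimension for
codimension $3$, the first codimension in which a Gorenstein ideal need
not be a complete intersection.

In codimension $2$ the passage from curves to arbitrary dimension is
well understood. Herzog \cite{Herzog} showed that the ideal of a
monomial space curve has at most three generators, and Peeva and
Sturmfels \cite{PS} proved the same for all Cohen--Macaulay lattice
ideals of codimension $2$.

In codimension $3$, Buchsbaum and Eisenbud \cite{BE} showed that a
Gorenstein ideal is generated by the submaximal Pfaffians of an
alternating matrix of odd size. Every odd size $\geq 3$ occurs, both for
prime ideals and for monomial ideals. Bresinsky \cite{BrSym} proved
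that for Gorenstein monomial curves the size is nevertheless $3$ or $5$;
the matrix is written out in Barucci--Fr\"oberg--\c Sahin \cite{BFS}.
The closest earlier result that we know of is due to Kamoi
\cite{Kamoi}, who extended the bound to simplicial semigroup rings,
that is, to those with a system of parameters consisting of monomials.
There is also a parallel theorem of Batyrev \cite{Bat}: a smooth
complete fan of Picard number $3$ has three or five primitive
collections. A general semigroup ring has neither monomial parameters
nor a smooth fan to work with, and to our knowledge no bound was known
for it.

We work in the following generality. Let $P=k[x_1,\dots,x_n]$ be a
polynomial ring over an arbitrary field, and let $\m=(x_1,\dots,x_n)$.

\begin{definition}
\label{lattice.def}
Let $\Lambda\subset\mathbb Z^n$ be a subgroup with
$\Lambda\cap\mathbb N^n=\{0\}$, and let $\rho:\Lambda\to k^\times$ be
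a homomorphism. The associated {\em lattice ideal\/} is
\[
I=\bigl(x^u-\rho(u-v)\,x^v \mid u,v\in\mathbb N^n,\ u-v\in\Lambda\bigr).
\]
It is {\em toric\/} if $\mathbb Z^n/\Lambda$ is torsion-free.
\end{definition}

The codimension of $I$ is the rank of $\Lambda$ (\cite{ES} \S 2). The
condition $\Lambda\cap\mathbb N^n=\{0\}$ says that $I$ is homogeneous
for some positive weights on the variables. The defining ideals of
positive affine semigroup rings, and in particular of projective toric
varieties, are the toric ideals with $\rho=1$. By a {\em term\/} we
will always mean a nonzero scalar multiple of a nonconstant monomial.

\begin{theorem}
\label{main}
Let $I\subset P$ be a lattice ideal of codimension $3$. The following
are equivalent\textup:

\textup{(a)} $P/I$ is Gorenstein and is not a complete intersection.

\textup{(b)} $P/I$ is Gorenstein and $I$ has exactly five minimal
generators.

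\textup{(c)} There are terms $a,b,c,e,s_1,s_2,s_3,s_4$ such that $I$
is generated by the $4\times4$ Pfaffians of
\begin{equation}
\label{wheel}
\begin{pmatrix}
0&0&a&b&s_1\\
0&0&c&e&s_2\\
-a&-c&0&0&s_3\\
-b&-e&0&0&s_4\\
-s_1&-s_2&-s_3&-s_4&0
\end{pmatrix},
\end{equation}
that is, by
\begin{equation}
\label{five}
ae-bc,\quad cs_1-as_2,\quad es_1-bs_2,\quad as_4-bs_3,\quad cs_4-es_3.
\end{equation}
\end{theorem}

Thus, apart from complete intersections, all these ideals are obtained
by substituting terms into the ideal of a single toric variety of
dimension $5$ in $\mathbb A^8$. The theorem says nothing about
codimension $4$ and higher, where there are no Pfaffians to use.

The reason for the bound is a conflict between two descriptions of a
minimal generator. As a Pfaffian, it is a sum over the perfect
matchings of a graph, and two matchings with a common edge contribute
monomials with a common factor. As a minimal generator of a lattice
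ideal, it must contain two monomials which cannot be joined by any
chain of common factors. So the perfect matchings have to fall into
separate classes, and this has to happen whichever vertex is deleted
from the graph of the matrix. We show that only graphs with five
vertices can do this. Neither the dimension nor the cone of the
semigroup enters the argument.

\subsection*{Structure of the paper}

Section \ref{sect.lattice} recalls two elementary properties of
lattice ideals. In Section \ref{sect.pfaff} we choose the
Buchsbaum--Eisenbud matrix to have terms as its nonzero entries, and
we find the condition that its graph must satisfy (Theorem
\ref{presentation}). Section \ref{sect.graphs} is pure graph theory
(Theorem \ref{graphs}), and it yields the implication (a)
$\Rightarrow$ (b). In Section \ref{sect.wheel} we bring the matrix
into the form \eqref{wheel} and finish the proof of Theorem
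\ref{main}. Section \ref{sect.proj} contains the applications to
projective varieties.

\section{Minimal generators of lattice ideals}
\label{sect.lattice}

In this section $I$ is any lattice ideal. The material is standard;
see Miller--Sturmfels \cite{MiS}, Chapters 7--9.

\subsection{The fine grading}

We grade $P$ by the group $\Gamma=\mathbb Z^n/\Lambda$. Until Section
\ref{sect.proj} the words ``degree'' and ``homogeneous,'' applied to
polynomials, refer to this grading. Let $S\subset\Gamma$ be the monoid
of degrees of monomials, including $0$. The grading refines a positive
$\mathbb Z$-grading, so Nakayama's lemma applies to homogeneous
ideals, and $I\subset\m$.

\begin{lemma}
\label{hyperplane}
For each $\gamma\in S$ the space $I_\gamma$ is a hyperplane in
$P_\gamma$ containing no monomial.
\end{lemma}

\begin{proof}
The space $I_\gamma$ is spanned by the binomials of Definition
\ref{lattice.def} which have degree $\gamma$. If $x^w$ is a fixed
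monomial of degree $\gamma$, these span the kernel of the linear form
$x^u\mapsto\rho(u-w)$ on $P_\gamma$.
\end{proof}

\subsection{Linked monomials}

We call two monomials of degree $\gamma$ {\em linked\/} if they are the
ends of a chain of monomials of degree $\gamma$ in which any two
consecutive members have a variable in common.

\begin{lemma}
\label{linked}
If $f\in I$ is homogeneous and all its monomials are linked to one
another, then $f\in\m I$.
\end{lemma}

\begin{proof}
If $x^u$ and $x^v$ have the same degree and a common variable, then
$x^u-\rho(u-v)x^v$ is the product of that variable and an element of
$I$. Hence linked monomials are proportional modulo $\m I$, and
$f\equiv\lambda x^u \pmod{\m I}$ for some monomial $x^u$ and some
$\lambda\in k$. Then $\lambda x^u\in I$, so $\lambda=0$ by Lemma
\ref{hyperplane}.
\end{proof}

\section{The graph of a Gorenstein lattice ideal is totally split}
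\label{sect.pfaff}

In this section we attach graphs to a Gorenstein lattice ideal $I$ of
codimension $3$. Let $m$ be the number of minimal generators of $I$,
and let $d_1,\dots,d_m\in\Gamma$ be their degrees.

We use the theorem of Buchsbaum and Eisenbud (\cite{BE} Theorem 2.1
and \S 3) in the following form. For an alternating matrix $N$ of odd
size, let $\Pf_i(N)$ be the Pfaffian obtained by deleting row and
column $i$, and let $\pi(N)$ be the column vector with entries
$(-1)^i\Pf_i(N)$. Over a regular local ring $R$, a Gorenstein ideal of
codimension $3$ has an odd number $m$ of minimal generators, and it is
generated by the entries of $\pi(N)$ for some $m\times m$ alternating
matrix $N$ with entries in the maximal ideal. Conversely, for any such
matrix the entries of $\pi(N)$ generate an ideal of codimension at
most $3$. If the codimension is $3$, then the quotient is Gorenstein,
with minimal free resolution
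\begin{equation}
\label{resol}
0\to R\xrightarrow{\pi(N)}R^m\xrightarrow{\,N\,}R^m
\xrightarrow{\pi(N)^T}R.
\end{equation}
We also recall that $N\pi(N)=0$, and that the minors of size $m-1$ of
$N$ are the products $\pm\Pf_i(N)\Pf_j(N)$.

\begin{definition}
A {\em presentation\/} of $I$ is an $m\times m$ alternating matrix
$M=(M_{ij})$ with entries in $\m$ such that the $\Pf_i(M)$ generate
$I$ and have degrees $d_i$, and such that for some $\delta\in\Gamma$
each $M_{ij}$ is homogeneous of degree $\delta-d_i-d_j$. It is {\em
monomial\/} if its nonzero entries are terms. Its {\em graph\/} $G(M)$
has vertices $1,\dots,m$ and an edge $ij$ whenever $M_{ij}\neq0$.
\end{definition}

Our graphs are finite, nonempty and simple. A multigraph may have
parallel edges, but no loops.

\begin{definition}
The {\em classes\/} of perfect matchings of a graph or multigraph are
the classes of the equivalence relation generated by having an edge in
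common. A graph is {\em split\/} if it has at least two classes of
perfect matchings. A graph $G$ is {\em totally split\/} if $G-v$ is
split for every vertex $v$.
\end{definition}

\begin{theorem}
\label{presentation}
If $m\geq5$, then $I$ has a monomial presentation, and the graph of
every monomial presentation is totally split.
\end{theorem}

The proof uses two lemmas. The first is the multigraded form of the
Buchsbaum--Eisenbud theorem, which we deduce from the local form for
completeness.

\begin{lemma}
\label{homog}
The ideal $I$ has a presentation.
\end{lemma}

\begin{proof}
Let $f$ be a column vector of minimal generators of $I$ of degrees
$d_1,\dots,d_m$, and put $R=P_\m$. Take a resolution \eqref{resol} of
$R/IR$. Replacing $N$ by $g^TNg$ for a suitable $g\in GL_m(R)$ and
clearing denominators, we may assume that $N$ has entries in $\m$ and
that $\pi(N)$ is a unit of $R$ times $f$.

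Write $N=\sum_{\gamma\in\Gamma}N_\gamma$, where the $(i,j)$ entry of
$N_\gamma$ is homogeneous of degree $\gamma-d_i-d_j$. Each $N_\gamma$
is alternating and satisfies $N_\gamma f=0$, and hence
$f^TN_\gamma=0$. By exactness $N_\gamma=Nh_\gamma$ for a matrix
$h_\gamma$ over $R$, and then $h_\gamma f=c_\gamma f$ for some
$c_\gamma\in R$. Since the entries of $f$ are minimal generators,
$h_\gamma$ is congruent modulo $\m$ to the scalar matrix $c_\gamma$.
Summing over the nonzero $N_\gamma$ gives $N(1-\sum h_\gamma)=0$. As
$N\ne0$, some $c_\delta$ is a unit, and so $h_\delta$ is invertible.

Put $M=N_\delta$. Its kernel over $R$ is $Rf$, so $\pi(M)=cf$ for some
$c\in R$. The minors of size $m-1$ of $M$ and of $N$ generate the same
ideal, so $c^2I^2R=I^2R$, and $c$ is a unit. Write $c=g_1/g_2$, where
$g_1,g_2\in P$ have nonzero constant terms, and compare the components
of lowest weight in $g_2\,\pi(M)=g_1f$. The entries of $\pi(M)$ and of
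$f$ are homogeneous, so $\pi(M)$ is a nonzero scalar multiple of $f$.
\end{proof}

\begin{lemma}
\label{reduce}
Suppose that $m\geq5$, and let $M$ be a presentation of $I$. Then
there is a monomial presentation $M'$ with $M'\equiv M\pmod I$. The
edges of $G(M')$ are the pairs $ij$ with $M_{ij}\notin I$.
\end{lemma}

\begin{proof}
By Lemma \ref{hyperplane}, each $M_{ij}$ with $i<j$ either lies in $I$
or is congruent modulo $I$ to a term of the same degree. Replace it by
$0$ or by that term, and let $M'$ be the resulting alternating matrix.
Each summand of a submaximal Pfaffian is a product of
$(m-1)/2\geq2$ entries, all of which lie in $\m$. Therefore
$\Pf_i(M')\equiv\Pf_i(M)\pmod{\m I}$, and the $\Pf_i(M')$ generate $I$
by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{presentation}]
Existence follows from the two lemmas. Let $M$ be a monomial
presentation with graph $G$. Then
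\[
\Pf_v(M)=\sum_{\mu}\pm\prod_{ij\in\mu}M_{ij},
\]
where $\mu$ runs over the perfect matchings of $G-v$. All the summands
are terms of the same degree. Two matchings with a common edge give
terms with a common variable, so matchings in the same class give
linked monomials. If $G-v$ were not split, Lemma \ref{linked} would
give $\Pf_v(M)\in\m I$, and $I$ would be generated by $m-1$ elements.
\end{proof}

\section{Totally split graphs have five vertices}
\label{sect.graphs}

We now prove the combinatorial result which, together with Theorem
\ref{presentation}, gives the implication (a) $\Rightarrow$ (b) of
Theorem \ref{main}.

\begin{theorem}
\label{graphs}
A totally split graph has exactly five vertices, each of valence at
least $3$.
\end{theorem}

We first study a single split graph. The analysis of chords which
follows is of a familiar kind. It is used by Reyes--Tatakis--Thoma
\cite{RTT} to describe the minimal generators of toric ideals of
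graphs, and by Chandran--Gajjala \cite{CG} to describe edge-colored
graphs all of whose perfect matchings are monochromatic. The proof of
Lemma \ref{three} is an argument of Bogdanov \cite{Bog}.

\subsection{Chords of an alternating cycle}

Let $\mu,\mu'$ be perfect matchings in different classes of a
multigraph with $2r\geq6$ vertices. They have no common edge, so their
union is a disjoint union of even cycles. There is only one cycle $C$,
since otherwise we could use $\mu$ on one cycle and $\mu'$ on the
others, and obtain a matching which shares edges with both. We number
the vertices along $C$ by $\mathbb Z/2r$. Interchanging $\mu$ and
$\mu'$ if necessary, the edges $\{2i,2i+1\}$ of $C$ form $\mu$, and the
edges $\{2i-1,2i\}$ form $\mu'$. An edge not in $C$ is a {\em
chord}. A chord is {\em even\/} if its ends have the same parity, and
{\em odd\/} otherwise.

Let $X$ be a nonempty set of vertices whose parities alternate around
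$C$. Then each gap between consecutive elements of $X$ contains an
even number of vertices, and these can be matched along $C$. We call
this {\em filling the gaps}. It obeys the rule:
\begin{equation}
\label{gaps}
\begin{gathered}
\text{a gap following an odd vertex is filled with edges of $\mu$,}\\
\text{a gap following an even vertex is filled with edges of $\mu'$.}
\end{gathered}
\end{equation}
In this way an odd chord extends to a perfect matching. So does a pair
of crossing even chords, one joining even vertices and the other
joining odd vertices.

\begin{lemma}
\label{three}
A multigraph with at least six vertices has at most two classes of
perfect matchings.
\end{lemma}

\begin{proof}
Suppose that $\mu,\mu',\mu''$ lie in three different classes, and form
$C$ from $\mu$ and $\mu'$. The edges of $\mu''$ are chords, and no
perfect matching contains both an edge of $\mu''$ and an edge of $C$.
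Filling the gaps of an odd chord in $\mu''$ would produce such a
matching, so all the edges of $\mu''$ are even.

Choose an edge of $\mu''$ which cuts off an arc of $C$ of least
length, and let $p$ be an interior vertex of this arc next to one of
its ends. By minimality the edge of $\mu''$ at $p$ leaves the arc. We
now have two crossing even chords whose ends alternate in parity. As
$2r>4$, filling the gaps uses an edge of $C$. This is a
contradiction.
\end{proof}

\begin{lemma}
\label{twins}
Let $H$ be a split graph with at least six vertices, all of valence at
least $3$. Then there are distinct vertices $p,q,a_1,a_2$ such that
the neighbors of $p$ are exactly $q,a_1,a_2$, and the neighbors of $q$
are exactly $p,a_1,a_2$.
\end{lemma}

\begin{proof}
Form $C$ as above. Since $H$ is simple, both gaps of an odd chord
would be nonempty, and by \eqref{gaps} filling them would give a
matching which meets both $\mu$ and $\mu'$. So all chords are even.
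By hypothesis every vertex lies on a chord.

Choose a chord which cuts off an arc of least length, and number the
vertices so that this arc is $0,1,\dots,2s$. Let $p$ be an odd vertex
of the arc. By minimality every chord $\{p,t\}$ has $2s<t<2r$. Let
$\nu(p,t)$ be the perfect matching obtained from $\{0,2s\}$ and
$\{p,t\}$ by filling the gaps. All the matchings $\nu(p,t)$ contain
$\{0,2s\}$, so they lie in one class. Consequently their union cannot
meet both $\mu$ and $\mu'$.

If $s\geq2$, then any $\nu(1,t)$ contains the edge $\{2,3\}$ of $\mu$,
while any $\nu(2s-1,t')$ contains the edge $\{1,2\}$ of $\mu'$. Hence
$s=1$. By \eqref{gaps}, the matching $\nu(1,t)$ now meets $\mu'$
unless $t=3$, and it meets $\mu$ unless $t=2r-1$. Since $3\neq2r-1$,
the vertex $1$ lies on exactly one chord, which is $\{1,3\}$ or
$\{1,2r-1\}$. After the reflection $i\mapsto2-i$, if necessary, it is
$\{1,3\}$.

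The chord $\{1,3\}$ also cuts off an arc of least length. So by what
we have just proved the vertex $2$ lies on exactly one chord, namely
$\{0,2\}$. We may take $(p,q,a_1,a_2)=(1,2,0,3)$.
\end{proof}

\subsection{Deleting several vertices}

We now compare the graphs $G-v$ for different $v$. Let us call two
sets of matchings {\em separated\/} if both are nonempty and no member
of one shares an edge with a member of the other.

\begin{proof}[Proof of Theorem \ref{graphs}]
Let $G$ be totally split, with $m$ vertices. A split graph has an even
number of vertices, at least four, and all of them have valence at
least $2$. So $m$ is odd and $m\geq5$. Deleting a neighbor of a given
vertex, we see that every vertex of $G$ has valence at least $3$. We
assume that $m\geq7$ and derive a contradiction.

\smallskip
{\em Case 1: some vertex $v$ has valence $3$.} Let $a_1,a_2,a_3$ be
its neighbors, and let $Z$ be the set of the other $m-4$ vertices. Let
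$\N_i$ be the set of perfect matchings of the subgraph induced on
$Z\cup\{a_i\}$. If $\{i,j,l\}=\{1,2,3\}$, the perfect matchings of
$G-a_l$ form the two families
\[
\{va_j\}\cup\nu\quad(\nu\in\N_i),\qquad\qquad
\{va_i\}\cup\nu\quad(\nu\in\N_j).
\]
Each family lies within a single class. Since $G-a_l$ is split, $\N_i$
and $\N_j$ are separated.

Form a multigraph $K$ from $G-v$ by deleting the edges among
$a_1,a_2,a_3$ and identifying these three vertices, keeping all other
edges distinct. The perfect matchings of $K$ are the members of
$\N_1\cup\N_2\cup\N_3$, so there are at least three classes. As $K$
has $m-3$ vertices, Lemma \ref{three} forces $m=7$.

Thus $Z$ has three elements, and a member of $\N_i$ consists of an
edge $a_iz$ and the edge joining the two vertices of $Z-z$. Since the
$\N_i$ are pairwise separated, different values of $i$ use different
vertices $z$. We conclude that $Z=\{z_1,z_2,z_3\}$ is a triangle, and
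that with a suitable numbering $z_i$ is the only neighbor of $a_i$ in
$Z$.

In particular $z_1$ has valence $3$, with neighbors $a_1,z_2,z_3$, so
the same conclusion applies to it. This says that $\{v,a_2,a_3\}$ is a
triangle, in which $v$ is the only neighbor of $a_1$. So $a_1a_2$ is
not an edge. But applied to $z_3$ the conclusion says that
$\{v,a_1,a_2\}$ is a triangle. This is a contradiction.

\smallskip
{\em Case 2: every vertex has valence at least $4$.} Choose any vertex
$a_3$, and apply Lemma \ref{twins} to $G-a_3$. The vertices $p,q$ which
it provides must both be adjacent to $a_3$. So in $G$ each of $p,q$ is
adjacent to the other, to $a_1,a_2,a_3$, and to nothing else. Let $Z$
be the set of the other $m-5\geq2$ vertices. Let $\N_0$ be the set of
perfect matchings of the subgraph induced on $Z$, and for $i=1,2,3$
let $\N_i$ be the set of perfect matchings of $G-\{p,q,a_i\}$.

If $\{i,j,l\}=\{1,2,3\}$, the perfect matchings of $G-a_i$ form the two
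families
\begin{gather*}
\{pq\}\cup\nu\quad(\nu\in\N_i),\\
\{pa_j,qa_l\}\cup\nu\quad\text{and}\quad\{pa_l,qa_j\}\cup\nu
\quad(\nu\in\N_0).
\end{gather*}
Each family lies within a single class; for the second we use the fact
that $Z$ is nonempty. So $\N_0$ and $\N_i$ are separated. It follows
that $a_ja_l$ is not an edge, for adding it to a member of $\N_0$
would give a member of $\N_i$.

Next, the perfect matchings of $G-p$ are the $\{qa_i\}\cup\nu$ with
$\nu\in\N_i$ and $i=1,2,3$. Since $G-p$ is split, two of
$\N_1,\N_2,\N_3$ are separated, and we renumber so that they are
$\N_1$ and $\N_2$.

Form a multigraph $K$ from $G-\{p,q\}$ by identifying $a_1$ with $a_2$
and joining the resulting vertex to $a_3$ by a new edge. The perfect
matchings of $K$ are the members of $\N_1$, the members of $\N_2$, and
the members of $\N_0$ with the new edge added. So again $K$ has $m-3$
vertices and at least three classes, and Lemma \ref{three} forces
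$m=7$.

Write $Z=\{y,z\}$, with $\{a_2y,a_3z\}\in\N_1$. If $a_1y$ were an edge,
then $\{a_1y,a_3z\}$ would belong to $\N_2$, and $\N_1,\N_2$ would not
be separated. So the only possible neighbors of $y$ are $z,a_2,a_3$.
This contradicts the hypothesis of Case 2.
\end{proof}

\section{Reduction to the wheel}
\label{sect.wheel}

In this section we prove the implication (b) $\Rightarrow$ (c) and
complete the proof of Theorem \ref{main}. If all five vertices of a
graph have valence at least $3$, then it is the complete graph $K_5$
with at most two disjoint edges removed. When two are removed the
graph is a {\em wheel}, and this is the graph of the matrix
\eqref{wheel}.

\begin{theorem}
\label{to.wheel}
A Gorenstein lattice ideal of codimension $3$ with five minimal
generators has a monomial presentation whose graph is a wheel.
\end{theorem}

Let $I$ be such an ideal. We choose a monomial presentation $M$ whose
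graph $G$ has as few edges as possible.

\begin{lemma}
\label{incomparable}
Let $i\neq j$. If $i$ has valence $4$ in $G$, or if $ij$ is not an
edge, then $d_j-d_i\notin S$.
\end{lemma}

\begin{proof}
Suppose that $w$ is a monomial, possibly $1$, of degree $d_j-d_i$.
Choose a neighbor $l\neq i$ of $j$. By Lemma \ref{hyperplane} there is
a $\lambda\in k$ with $M_{il}+\lambda wM_{jl}\in I$. Add $\lambda w$
times row $j$ to row $i$, and do the same with the columns. The result
is again a presentation of $I$, and Lemma \ref{reduce} turns it into a
monomial one. The new graph agrees with $G$ away from the vertex $i$.
It contains $ij$ only if $G$ does, and it does not contain $il$.

If $i$ had valence $4$, we have decreased the number of edges. If $ij$
was not an edge, then $i$ now has valence at most $2$, which is
impossible by Theorems \ref{presentation} and \ref{graphs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{to.wheel}]
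For each edge $ij$ let $u_{ij}$ be the monomial occurring in $M_{ij}$.
We will use three observations.

(i) No variable divides all the summands of $\Pf_v(M)$. This follows
from Lemma \ref{linked}.

(ii) If $u_{lj}$ divides $u_{li}$, then $d_j-d_i\in S$, since this is
the degree of the quotient.

(iii) If $d_v-d_i\notin S$ for all $i\neq v$, then there are exactly
two monomials of degree $d_v$, and they are coprime. Indeed $I_{d_v}$
is then spanned by $\Pf_v(M)$, and we apply Lemmas \ref{hyperplane}
and \ref{linked}.

Suppose first that $G=K_5$. By Lemma \ref{incomparable}, no difference
$d_j-d_i$ with $i\neq j$ lies in $S$, so (iii) applies to every
vertex. In particular two of the three monomials in the expansion of
$\Pf_5(M)$ coincide, and we may number the vertices so that
\begin{equation}
\label{eq.one}
u_{12}u_{34}=u_{13}u_{24}.
\end{equation}
By (ii), $u_{12}$ does not divide $u_{13}$, so it has a variable in
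common with $u_{24}$. The monomials $u_{12}u_{45}$ and $u_{15}u_{24}$
have degree $d_3$ and share this variable. By (iii),
\begin{equation}
\label{eq.two}
u_{12}u_{45}=u_{15}u_{24}.
\end{equation}
By (ii) again, $u_{12}$ does not divide $u_{24}$, so some variable
occurs to a higher power in $u_{12}$ than in $u_{24}$. By
\eqref{eq.one} and \eqref{eq.two} it divides $u_{13}$ and $u_{15}$ as
well as $u_{12}$. It therefore divides every summand of $\Pf_4(M)$,
contrary to (i).

Now suppose that exactly one edge is missing from $G$, say $12$. By
Lemma \ref{incomparable}, (iii) applies to the vertex $1$. So two of
the three monomials in the expansion of $\Pf_1(M)$ coincide, and after
permuting $3,4,5$ we have
\[
u_{23}u_{45}=u_{24}u_{35}.
\]
Each summand of $\Pf_5(M)$ is divisible by $u_{23}$ or by $u_{24}$, so
these two monomials are coprime by (i). Hence $u_{23}$ divides
$u_{35}$, and $d_2-d_5\in S$ by (ii). Since $5$ has valence $4$, this
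contradicts Lemma \ref{incomparable}.

So two edges are missing, and $G$ is a wheel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (a) holds, the number $m$ of minimal generators is odd and at least
$5$. Theorems \ref{presentation} and \ref{graphs} then give $m=5$,
which is (b). If (b) holds, we take the presentation of Theorem
\ref{to.wheel} and number the vertices so that the missing edges are
$12$ and $34$. This gives (c). If (c) holds, then \eqref{resol} is a
minimal free resolution of $(P/I)_\m$. As $P/I$ is positively graded,
it is Gorenstein and $I$ needs five generators, which gives (a).
\end{proof}

\section{Projective toric varieties of codimension $3$}
\label{sect.proj}

In this section we use the standard grading of $P$. We first check
that the shape \eqref{wheel} does give toric ideals, and we then draw
two consequences of Theorem \ref{main}.

\subsection{The universal example}

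\begin{proposition}
\label{universal}
Suppose that $a,b,c,e,s_1,\dots,s_4$ are nonconstant squarefree
monomials in pairwise disjoint sets of variables, and that the
binomials \eqref{five} are homogeneous. Then these binomials minimally
generate a Gorenstein toric ideal $J$ of codimension $3$.
\end{proposition}

\begin{proof}
Suppose first that the eight monomials are the variables of $P$. We
claim that $V(J)$ meets each coordinate hyperplane in codimension $4$
in $\mathbb A^8$. The binomials \eqref{five} correspond to the five
$4$-cycles of the wheel, so the symmetries of the wheel preserve $J$,
and it is enough to consider $a=0$ and $s_1=0$.

If $a=0$, then $bc=0$, and by symmetry we may suppose that $b=0$. The
remaining equations say that either $c=e=0$, or $s_1=0$ and
$cs_4=es_3$. If $s_1=0$, then either $a=b=0$ and $cs_4=es_3$, or
$s_2=0$ and the matrix
$\left(\begin{smallmatrix}a&c&s_3\\ b&e&s_4\end{smallmatrix}\right)$
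has rank at most $1$. Each of these loci has codimension $4$.

It follows that $J$ has codimension $3$. So $P/J$ is Gorenstein, it is
resolved by the complex \eqref{resol}, and no variable is a
zero-divisor on it. Substituting nonconstant monomials in disjoint
sets of variables is a flat base change. So these statements remain
true in the general case, where each variable divides one of the eight
monomials or does not occur at all.

After all the variables have been inverted, the equations
\eqref{five} are equivalent to
\[
e=bc/a,\qquad s_2=cs_1/a,\qquad s_4=bs_3/a.
\]
These express one variable from each of $e,s_2,s_4$ as a Laurent
monomial in the other variables. Hence $J$ is the kernel of a monomial
map to a Laurent polynomial ring, and it is toric.
\end{proof}

\subsection{Betti tables}

The degrees of the minimal generators of a homogeneous Gorenstein
ideal of codimension $3$ determine its Betti table. So the next result
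lists all the tables which occur for toric varieties.

\begin{corollary}
\label{betti}
Integers $2\leq d_1\leq\dots\leq d_m$ are the degrees of the minimal
generators of the ideal of an arithmetically Gorenstein projective
toric variety of codimension $3$ if and only if either $m=3$, or
$m=5$ and there is an integer $\delta$ with
\[
d_1+\dots+d_5=2\delta,\qquad d_3+d_5<\delta.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{main} we must have $m=3$ or $m=5$. Any three degrees
are realized by differences of squarefree monomials in disjoint sets
of variables.

Let $m=5$, and take a monomial presentation. Its entries have degrees
$\delta-d_i-d_j$, and computing the degree of a Pfaffian gives
$\sum d_i=2\delta$. At least one of $35$ and $45$ is an edge of its
graph, and in either case $d_3+d_5<\delta$. Conversely, if the two
conditions hold, then $\delta-d_i-d_j>0$ for every pair $ij\neq45$.
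Take the wheel whose missing edges are $12$ and $45$, and put on each
edge $ij$ a product of $\delta-d_i-d_j$ new variables. The Pfaffians
are homogeneous of degrees $d_1,\dots,d_5$, and Proposition
\ref{universal} applies.
\end{proof}

\subsection{Toric degenerations}

We will use Stanley's theorem (\cite{Stanley} Theorem 4.4) that a
standard graded Cohen--Macaulay domain with symmetric $h$-vector is
Gorenstein.

\begin{corollary}
\label{degen}
Let $J\subset P$ be a homogeneous Gorenstein ideal of codimension $3$
with at least seven minimal generators. Then there is no choice of
linear coordinates and of a weight vector $w$ for which $\ini_w(J)$ is
a Cohen--Macaulay toric ideal.
\end{corollary}

\begin{proof}
Such an initial ideal would be prime, and it would have the same
symmetric $h$-vector as $J$. It would thus be Gorenstein, and by
Theorem \ref{main} it would have at most five minimal generators. But
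homogeneous generators of $\ini_w(J)$ lift to generators of $J$.
\end{proof}

\begin{example}
Corollary \ref{degen} applies to the submaximal Pfaffians of a generic
alternating matrix of any odd size $\geq7$. For size $5$, in contrast,
setting two disjoint entries equal to zero degenerates the Pl\"ucker
ideal of the Grassmannian $G(2,5)$ to the ideal of Proposition
\ref{universal}.

For size $7$ the $h$-vector is $(1,3,6,3,1)$, and the numerator of the
Hilbert series is $1-7t^3+7t^4-t^7$. Any ideal with this numerator
needs seven cubic generators. So $(1,3,6,3,1)$ is the $h$-vector of a
Gorenstein domain, but not of any standard graded Cohen--Macaulay
semigroup ring. In particular it is not the $h^*$-vector of a lattice
polytope with the integer decomposition property, in any dimension.
\end{example}

\end{document}
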